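\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6in,8.5in},centering,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bH}{\overline{\cH}}
\newcommand{\bT}{\overline{\cT}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\betas}{\boldsymbol\beta}
\newcommand{\del}{\partial}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\CFm}{\mathit{CF}^-}
\newcommand{\CFinf}{\mathit{CF}^\infty}
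\newcommand{\CFhat}{\widehat{\mathit{CF}}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}

\begin{document}

\title[A short proof of the involutive connected sum formula]{A short proof of the connected sum formula for involutive Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hendricks, Manolescu and Zemke proved that the conjugation involution on the Heegaard Floer complex of a connected sum is the tensor product of the involutions on the summands. We give a short proof that does not use the graph TQFT. We show that, when there are exactly two basepoints, the relative homology map commutes with conjugation. The resulting connected sum map is then seen to be invertible by setting $U=0$ and counting one bigon.
\end{abstract}

\maketitle

\section{Introduction}

To a closed, oriented three-manifold $Y$ with a $\spinc$ structure $\s$, Ozsv\'ath and Szab\'o \cite{OS1, OS2} associate a free chain complex $\CFm(Y,\s)$ over $\Z_2[U]$, with variants $\CFhat$ and $\CFinf$. When $\s$ comes from a spin structure, exchanging the two handlebodies of a Heegaard splitting gives a homotopy involution $\iota$ of these complexes. Hendricks and Manolescu \cite{HM} defined involutive Heegaard Floer homology from the mapping cone of $1+\iota$, and obtained new invariants of homology cobordism.

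To work with these invariants, one needs to know how $\iota$ behaves under connected sum. The complexes satisfy a K\"unneth formula \cite[Section 6]{OS2}. Hendricks, Manolescu and Zemke showed that the involution does too.

\begin{theorem}[{\cite[Theorem 1.1]{HMZ}}]\label{thm:main}
For $i=1,2$, let $Y_i$ be a closed, connected, oriented three-manifold with a spin structure $\s_i$, and let $\iota_i$ be the conjugation involution on $\CFm(Y_i,\s_i)$. There is a grading-preserving chain homotopy equivalence over $\Z_2[U]$,
\[
G\colon \CFm(Y_1,\s_1)\otimes_{\Z_2[U]}\CFm(Y_2,\s_2)[-2]\longrightarrow \CFm(Y_1\#Y_2,\s_1\#\s_2),
\]
such that $\iota\circ G$ is chain homotopic to $G\circ(\iota_1\otimes\iota_2)$ over $\Z_2[U]$. The same holds for $\CFhat$ and $\CFinf$, with no grading shift and with the tensor product taken over $\Z_2$ and $\Z_2[U,U^{-1}]$, respectively.
\end{theorem}

In \cite{HMZ}, the equivalence is the map that Zemke's graph TQFT \cite{Zgraph} assigns to a 1-handle cobordism containing a trivalent graph. A homotopy inverse is found by a calculation in that theory, together with a count of holomorphic curves that cross the basepoints. Conjugation reverses the cyclic order at the trivalent vertex. This produces an error term $U(\Phi_1\iota_1\otimes\Phi_2\iota_2)$, where $\Phi$ is the formal $U$-derivative of the differential, and the error term is removed at the end by an algebraic argument. Zemke \cite{Zknot} later recovered the formula with the error term from a connected sum formula for knots, using the link Floer TQFT. We know of no other proof.

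Here we prove Theorem~\ref{thm:main} without either TQFT. Let $Y=Y_1\#Y_2$, put a basepoint $w_i$ in each summand, and join the basepoints by an arc $\lambda$. We take $G$ to be the composition
\[
\CFm(Y_1)\otimes\CFm(Y_2)\xrightarrow{\,F^+\,}\CFm(Y,w_1,w_2)\xrightarrow{\,A_\lambda\,}\CFm(Y,w_1,w_2)\xrightarrow{\,F^-\,}\CFm(Y).
\]
Here $F^+$ is the 1-handle map for the decomposition $Y=Y_1\#Y_2$, the map $A_\lambda$ is the relative homology map, and $F^-$ is the 3-handle map for the trivial decomposition $Y=Y\#S^3$. The proof consists of two observations.
\begin{enumerate}
\item \emph{Each factor commutes with $\iota$.} For $A_\lambda$, the reason is that there are only two basepoints. Conjugation then changes $A_\lambda$ by $U$ times the full $U$-derivative of the differential, which is null-homotopic. No error term arises.
\item \emph{Invertibility can be checked at $U=0$.} There, each of the two decompositions of $Y$ identifies the homology of its tensor product with one and the same subspace of $\HFhat(Y,w_1,w_2)$, the image of $A_\lambda$. No inverse has to be computed.
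\end{enumerate}

We import three foundational results: the complexes, the relative homology map, and the handle maps are independent of the Heegaard diagram. They are stated as Theorems~\ref{thm:nat}, \ref{thm:A} and~\ref{thm:handles}. None of them mentions conjugation, and all three are also inputs to \cite{HMZ}.

Several of our ingredients come from \cite{HMZ}. The effect of conjugation on $A_\lambda$ and on the handle maps is described in Section~3 of that paper, the relation $U\Phi\simeq 0$ is its Proposition~6.3, and $G$ is one of the two terms in its expression for the graph cobordism map. We prove what we need of these facts. What is new is the use of $U\Phi\simeq0$ on the doubly pointed complex in (1), and the argument in (2).

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:background} fixes notation and states the imported results. Section~\ref{sec:commute} establishes (1). In Section~\ref{sec:proof} we establish (2) and deduce Theorem~\ref{thm:main}. Section~\ref{sec:comparison} compares $G$ with the earlier connected sum maps.

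\section{Background}\label{sec:background}

\subsection{The complexes and the involution}
As in \cite{HM}, by a spin structure we mean a self-conjugate $\spinc$ structure $\s$, and we omit it from the notation. Maps, homotopies and tensor products are over $\Z_2[U]$, and $\simeq$ means chain homotopic. The shift $[-2]$ raises degrees by two.

Let $\ws\subset Y$ consist of one or two basepoints \cite{OSlinks}. A \emph{diagram} $\cH=(\Sigma,\alphas,\betas,\ws)$ for $(Y,\ws)$ is always embedded in $Y$, equipped with a generic almost complex structure, and admissible. Since $2c_1(\s)=0$, admissibility means that a nonnegative periodic domain with multiplicity zero at the basepoints is zero. We use the cylindrical formulation \cite{Lipshitz}, and identify a class $\phi\in\pi_2(\x,\y)$ with its domain.

The module $\CFm(\cH)$ is freely generated over $\Z_2[U]$ by the intersection points that represent $\s$. Let $n_\ws(\phi)$ be the sum of the multiplicities of $\phi$ at the basepoints. For a $\Z_2$-valued function $f$ on classes, set
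\[
\del_f\,\x=\sum_{\y}\ \sum_{\substack{\phi\in\pi_2(\x,\y)\\ \mu(\phi)=1}} f(\phi)\cdot\#\widehat{\mathcal M}(\phi)\cdot U^{n_\ws(\phi)}\,\y .
\]
The differential $\del$ is the case $f=1$. Because $c_1(\s)$ is torsion, there is a relative $\Z$-grading, with $\deg U=-2$ and
\[
\gr(\x)-\gr(\y)=\mu(\phi)-2n_\ws(\phi).
\]
With one basepoint, it lifts to an absolute $\mathbb Q$-grading \cite[Section 7]{OSfour}. The other two versions are $\CFhat=(\CFm/U)[-2]$ and $\CFinf=U^{-1}\CFm$.

\begin{theorem}[{\cite{JTZ}, \cite[Proposition 2.3]{HM}, \cite[Section 3]{Zgraph}}]\label{thm:nat}
A sequence of Heegaard moves between two diagrams $\cH$ and $\cH'$ for $(Y,\ws)$ induces a graded chain homotopy equivalence $\Psi_{\cH\to\cH'}\colon\CFm(\cH)\to\CFm(\cH')$. Up to homotopy, it does not depend on the sequence. In particular, $\Psi_{\cH'\to\cH''}\Psi_{\cH\to\cH'}\simeq\Psi_{\cH\to\cH''}$.
\end{theorem}

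The conjugate of $\cH$ is $\bH=(-\Sigma,\betas,\alphas,\ws)$, with the conjugate almost complex structure. The two diagrams have the same generators, and their holomorphic curves correspond, with the same multiplicities. This gives an isomorphism $\eta\colon\CFm(\cH)\to\CFm(\bH)$. The conjugation involution is
\[
\iota=\Psi_{\bH\to\cH}\circ\eta .
\]
Conjugating a sequence of Heegaard moves gives another such sequence, and the curves counted by the two again correspond. Thus $\eta\,\Psi_{\cH\to\cH'}\simeq\Psi_{\bH\to\overline{\cH'}}\,\eta$, as in the proof of \cite[Lemma 2.5]{HM}. Together with Theorem~\ref{thm:nat}, this gives
\begin{equation}\label{eq:iotaPsi}
\iota\,\Psi_{\cH\to\cH'}\simeq\Psi_{\bH\to\cH'}\,\eta\simeq\Psi_{\cH\to\cH'}\,\iota .
\end{equation}

\subsection{The relative homology map}
Suppose that $\ws=\{w_1,w_2\}$, and let $\lambda\subset Y$ be an arc from $w_1$ to $w_2$. We say that $\cH$ \emph{contains} $\lambda$ if $\lambda$ lies in $\Sigma$, is transverse to the curves, and misses their intersection points. The multiplicity of a class $\phi$ jumps as one travels along $\lambda$. Let $a(\phi)\in\Z_2$ be the sum of the jumps at the $\alpha$-curves, and $b(\phi)\in\Z_2$ the sum of the jumps at the $\beta$-curves. Define
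\[
A_\lambda=\del_a,\qquad B_\lambda=\del_b .
\]

\begin{theorem}[{\cite[Section 4]{Zgraph}}]\label{thm:A}
The map $A_\lambda$ is a chain map. If $\cH$ and $\cH'$ are diagrams for $(Y,w_1,w_2)$ that contain $\lambda$, then $A_\lambda\,\Psi_{\cH\to\cH'}\simeq\Psi_{\cH\to\cH'}\,A_\lambda$.
\end{theorem}

\subsection{The handle maps}
Given $(Y_1,w_1)$ and $(Y_2,w_2)$, form $Y=Y_1\#Y_2$ by removing from each $Y_i$ a small ball that does not contain $w_i$, and gluing in a neck $S^2\times[-1,1]$. Let $\cH_i$ be a diagram for $(Y_i,w_i)$ whose surface $\Sigma_i$ meets the ball in its equatorial disk. We require that this disk lie in the region of $w_i$, and that the orientations of $\Sigma_1$ and $\Sigma_2$ extend over the annulus $S^1\times[-1,1]$ in the neck.

Replace the two disks by this annulus. In coordinates $(s,t)$ on the annulus, add the curves
\[
\alpha_0=\{t=0\},\qquad \beta_0=\{t=\tfrac12\sin s\}.
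\]
The result is a diagram $\cT=\cH_1\natural\cH_2$ for $(Y,w_1,w_2)$, which we call a \emph{tube diagram}. The new curves meet in two points, and cut the annulus into two bigons $\Delta,\Delta'$ and two collars. The collars belong to the regions of $w_1$ and $w_2$. We name the two points so that both bigons go from $\theta^+$ to $\theta^-$.

A tube diagram contains an embedded arc that runs from $w_1$ to $w_2$ through $\Delta$, crossing each of $\alpha_0$ and $\beta_0$ once and no other curve. We fix such an arc, and call it \emph{the arc of $\cT$}.

The generators of $\CFm(\cT)$, in the spin structure $\s_1\#\s_2$, are the points $\x\times\theta^\pm$, where $\x=\x_1\otimes\x_2$ is a generator of $\CFm(\cH_1)\otimes\CFm(\cH_2)$. The 1-handle and 3-handle maps are
\begin{align*}
F^+&\colon\CFm(\cH_1)\otimes\CFm(\cH_2)\to\CFm(\cT), & &\x\mapsto\x\times\theta^+,\\
F^-&\colon\CFm(\cT)\to\CFm(\cH_1)\otimes\CFm(\cH_2), & &\x\times\theta^-\mapsto\x,\quad \x\times\theta^+\mapsto0 .
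\end{align*}
They preserve relative gradings.

\begin{theorem}[{\cite[Section 7]{Zgraph}}]\label{thm:handles}
Give $\cT$ an almost complex structure obtained from those of $\cH_1$ and $\cH_2$ by stretching along the two boundary circles of the annulus. If the stretching is sufficiently long, then $F^+$ and $F^-$ are chain maps. If $\cT'=\cH_1'\natural\cH_2'$ is another such tube diagram for the same connected sum, and $\Psi_i=\Psi_{\cH_i\to\cH_i'}$, then
\[
\Psi_{\cT\to\cT'}\,F^+\simeq F^+(\Psi_1\otimes\Psi_2),\qquad
F^-\,\Psi_{\cT\to\cT'}\simeq(\Psi_1\otimes\Psi_2)\,F^- .
\]
\end{theorem}

The conjugate of $\cT$ is again a tube diagram, $\bT=\bH_1\natural\bH_2$, with a stretched almost complex structure. We always stretch enough for Theorem~\ref{thm:handles} to apply to both $\cT$ and $\bT$.

\section{Relation between the maps and the involution}\label{sec:commute}

The first lemma says that $U\Phi\simeq0$. It is proved in \cite[Proposition 6.3]{HMZ} by classifying complexes over a principal ideal domain. We write down a homotopy instead.

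\begin{lemma}\label{lem:alg}
Let $C$ be a $\Z$-graded chain complex over $\Z_2[U]$ with a finite homogeneous basis, where $\deg U=-2$. Let $\del'$ be obtained from the matrix of $\del$ by replacing each nonzero entry $U^n$ with $nU^n$. Then $\del'\simeq0$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the part of $C$ of even degree. Define a $\Z_2[U]$-linear map $h$ on basis elements by $h(\x)=\lfloor\gr(\x)/2\rfloor\,\x$. If $U^n\y$ occurs in $\del\x$, then $\gr(\y)=\gr(\x)-1+2n$. Hence $\lfloor\gr(\y)/2\rfloor-\lfloor\gr(\x)/2\rfloor$ equals $n$ when $\gr(\x)$ is odd, and $n-1$ when it is even. In other words,
\[
\del h+h\del=\del'+\del P .
\]
The image of $\del$ is a submodule of a free $\Z_2[U]$-module, so it is free, and there is a linear map $\sigma\colon\del C\to C$ with $\del\sigma=\id$. Put $k=\sigma\del P$. Then $\del k=\del P$, while $k\del=\sigma\del^2(1-P)=0$. So $h+k$ is a null-homotopy of $\del'$.
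\end{proof}

\begin{proposition}\label{prop:Aiota}
If $\cH$ is a diagram for $(Y,w_1,w_2)$ that contains $\lambda$, then $A_\lambda\,\iota\simeq\iota\,A_\lambda$ on $\CFm(\cH)$.
\end{proposition}

\begin{proof}
The sum of all the jumps of $\phi$ along $\lambda$ is $n_{w_2}(\phi)-n_{w_1}(\phi)$. Modulo two, this is $n_\ws(\phi)$, the exponent of $U$ with which $\phi$ is counted. Therefore $A_\lambda+B_\lambda=\del'$, and Lemma~\ref{lem:alg} gives $A_\lambda\simeq B_\lambda$.

The diagram $\bH$ also contains $\lambda$, and its $\alpha$-curves are the $\beta$-curves of $\cH$, so $A_\lambda\eta=\eta B_\lambda$. By Theorem~\ref{thm:A},
\[
A_\lambda\,\iota=A_\lambda\Psi_{\bH\to\cH}\,\eta\simeq\Psi_{\bH\to\cH}\,A_\lambda\eta=\iota\,B_\lambda\simeq\iota\,A_\lambda .\qedhere
\]
\end{proof}

\begin{remark}
It matters that the ends of $\lambda$ are \emph{all} of the basepoints. The contributions of $w_1$ and $w_2$ to $\del'$ are not separately null-homotopic; see \cite[Remark 6.5]{HMZ}.
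\end{remark}

\begin{lemma}\label{lem:Fiota}
For a tube diagram, $\iota\,F^+\simeq F^+(\iota_1\otimes\iota_2)$ and $F^-\iota\simeq(\iota_1\otimes\iota_2)\,F^-$.
\end{lemma}

\begin{proof}
In $\bT$ the two bigons still go from $\theta^+$ to $\theta^-$. The formulas for $F^\pm$ therefore give $\eta F^+=F^+(\eta\otimes\eta)$ and $F^-\eta=(\eta\otimes\eta)F^-$. Now apply Theorem~\ref{thm:handles} to the transition map from $\bT$ to $\cT$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section, a subscript $*$ denotes the map induced on homology after setting $U=0$. In that theory no curve can enter or leave the annulus of a tube diagram, and so $A_\lambda$ can be read off from the domains.

\begin{lemma}\label{lem:hat}
Let $\cT=\cH_1\natural\cH_2$ be a tube diagram with arc $\lambda$. Let $V$ be the homology of $\CFhat(\cH_1)\otimes\CFhat(\cH_2)$, and let $K\subset\HFhat(\cT)$ be the image of $(A_\lambda)_*$. Then
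\[
(A_\lambda F^+)_*\colon V\to K\qquad\text{and}\qquad F^-_*|_K\colon K\to V
\]
are isomorphisms.
\end{lemma}

\begin{proof}
Write $\CFhat(\cT)=C_+\oplus C_-$, where $C_\pm$ is spanned by the generators $\x\times\theta^\pm$. A class $\phi$ that contributes to $\del$ or $A_\lambda$ on $\CFhat(\cT)$ is nonnegative and vanishes at $w_1$ and $w_2$. It therefore vanishes on both collars, and
\[
\phi=\cD+m\Delta+m'\Delta',\qquad m,m'\ge0,
\]
where $\cD$ is a nonnegative domain on $\Sigma_1\sqcup\Sigma_2$ that misses the basepoints. Both bigons go from $\theta^+$ to $\theta^-$, so the boundary condition along $\alpha_0$ leaves two cases:
\begin{enumerate}
\item[(i)] $m=m'=0$, and $\phi$ does not change the $\theta$-coordinate;
\item[(ii)] $m+m'=1$, and $\phi$ goes from $\x\times\theta^+$ to $\y\times\theta^-$, with $\cD$ going from $\x$ to $\y$.
\end{enumerate}
It follows that $C_-$ is a subcomplex. So is $C_+$, being the image of the chain map $F^+$. Thus $\HFhat(\cT)=H_*(C_+)\oplus H_*(C_-)$. The map $F^+$ is an isomorphism of complexes onto $C_+$, and $F^-$ restricts to an isomorphism of complexes on $C_-$.

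The multiplicities of $\phi$ along $\lambda$ are $0,m,0$, and $\lambda$ crosses the $\alpha$-curves once. Hence $a(\phi)=m$, and only case (ii) with $m=1$ contributes to $A_\lambda$. We obtain
\[
A_\lambda(\x\times\theta^-)=0,\qquad A_\lambda(\x\times\theta^+)=(\x+N\x)\times\theta^- .
\]
The term $\x$ comes from $\cD=0$, that is, from the embedded bigon $\Delta$, which has index one and a unique holomorphic representative up to translation. The linear map $N$ collects the terms with $\cD\neq0$.

The map $N$ is nilpotent. Otherwise, as there are finitely many generators, some sequence of nonzero domains $\cD$ would lead from a generator back to itself. Their sum would be a nonzero, nonnegative periodic domain that misses the basepoints, contradicting the admissibility of $\cH_1$ or $\cH_2$.

Consequently $A_\lambda$ vanishes on $C_-$ and maps $C_+$ isomorphically onto $C_-$. So $K=H_*(C_-)$, and both assertions follow.
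\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The map.} Let $\cT=\cH_1\natural\cH_2$ be a tube diagram for $Y=Y_1\#Y_2$, with arc $\lambda$. Let $\cH$ be a diagram for $(Y,w_1)$. Let $\cH_0$ be the genus one diagram for $S^3$ with a single generator. Then $\CFm(\cH_0)\cong\Z_2[U]$, and $\iota$ is the identity there, since this module has no other automorphism.

Form a tube diagram $\cT'=\cH\natural\cH_0$ for $Y\#S^3=Y$. Any two embedded arcs in $Y$ that start at $w_1$ are related by an ambient isotopy fixing $w_1$. After such an isotopy, we may assume that the arc of $\cT'$ is $\lambda$. Then $\cT$ and $\cT'$ are both diagrams for $(Y,w_1,w_2)$ that contain $\lambda$. Writing $\Psi=\Psi_{\cT\to\cT'}$, we define $G$ to be the composition
\[
\CFm(\cH_1)\otimes\CFm(\cH_2)\xrightarrow{F^+}\CFm(\cT)\xrightarrow{A_\lambda}\CFm(\cT)\xrightarrow{\Psi}\CFm(\cT')\xrightarrow{F^-}\CFm(\cH),
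\]
where we have identified $\CFm(\cH)\otimes\CFm(\cH_0)$ with $\CFm(\cH)$. Each factor preserves relative gradings, so $G$ is homogeneous.

\smallskip
\emph{The involutions.} By Lemma~\ref{lem:Fiota}, Proposition~\ref{prop:Aiota} and \eqref{eq:iotaPsi}, each of the four factors intertwines the involutions up to homotopy. Hence
\[
\iota\circ G\simeq G\circ(\iota_1\otimes\iota_2).
\]

\smallskip
\emph{Invertibility.} Let $K\subset\HFhat(\cT)$ and $K'\subset\HFhat(\cT')$ be the images of $(A_\lambda)_*$. By Theorem~\ref{thm:A}, the isomorphism $\Psi_*$ carries $K$ onto $K'$. Thus $G_*$ factors as
\[
H_*\bigl(\CFhat(\cH_1)\otimes\CFhat(\cH_2)\bigr)\xrightarrow{(A_\lambda F^+)_*}K\xrightarrow{\ \Psi_*\ }K'\xrightarrow{\ F^-_*\ }\HFhat(\cH).
\]
The outer maps are isomorphisms, by Lemma~\ref{lem:hat} applied to $\cT$ and to $\cT'$. So $G_*$ is an isomorphism.

Let $M$ be the mapping cone of $G$. We have just shown that $M/UM$ is acyclic, so $U$ acts surjectively on $H_*(M)$. Since $U$ lowers degree and $H_*(M)$ is bounded above, $H_*(M)=0$. An acyclic complex of free $\Z_2[U]$-modules is contractible. Therefore $G$ is a chain homotopy equivalence.

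\smallskip
\emph{Gradings.} The source and target of $G_*$ are finite-dimensional, and they are isomorphic as absolutely graded vector spaces. Indeed, if two diagrams are summed at their basepoints, the hat complex of the result is the tensor product \cite[Proposition 6.1]{OS2}. The absolute grading is defined in \cite[Section 7]{OSfour} by the expression
\[
-\mu(\psi)+\tfrac14\bigl(c_1^2-2\chi(W)-3\sigma(W)\bigr),
\]
where $W$ is a surgery cobordism from $S^3$ and $\psi$ is a triangle that misses the basepoint, and every term is additive under such sums. A homogeneous isomorphism between these two spaces must have degree zero, as one sees by comparing top degrees. (If the spaces are zero, there is nothing to prove.) Since $\CFhat=(\CFm/U)[-2]$, this says that $G$ preserves gradings after its source is shifted by $[-2]$. By taking homogeneous components, we may assume that the inverse of $G$ and all the homotopies are homogeneous too.

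\smallskip
\emph{The other versions.} All our maps and homotopies are $\Z_2[U]$-linear. Setting $U=0$ gives the theorem for $\CFhat$. Inverting $U$ gives it for $\CFinf$, where we replace $G$ by $UG$ to remove the shift.
\end{proof}

\section{Comparison to the earlier connected sum maps}\label{sec:comparison}

Nothing in this section is used above. As in \cite[Proposition 5.1]{HMZ}, we constructed the K\"unneth equivalence in the course of the proof, and it is natural to ask how it relates to the known ones. In \cite[Lemma 5.5 and the proof of Proposition 5.2]{HMZ}, the graph cobordism map is expressed as
\[
G^A\simeq\bigl(S^-_{w_2}A_\lambda+U\Phi_{w_1}S^-_{w_2}\bigr)F_1 .
\]
Here $F_1$ is our $F^+$, and the free-destabilization $S^-_{w_2}$ is the 3-handle map that splits off a copy of $S^3$ containing $w_2$. So the first term is $G$. In the second term, $U\Phi_{w_1}$ is the map $\del'$ on the singly pointed complex, which is null-homotopic by Lemma~\ref{lem:alg}. Thus $G\simeq G^A$. Zemke \cite[Proposition 8.1]{Zdual} has identified $G^A$ with the original connected sum map of Ozsv\'ath and Szab\'o, for a suitable ordering of the summands. The equivalence in Theorem~\ref{thm:main} is therefore the usual one.

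By working with $G$ from the start, one avoids the invariance and composition law of the graph cobordism maps, and the relations between free-stabilizations and relative homology maps. One also avoids the grading formula for graph cobordisms \cite[Section 4]{HMZ}, the computation of a homotopy inverse \cite[Proposition 5.2]{HMZ}, the holomorphic curve count on which it rests \cite[Lemma 5.7]{HMZ}, and the analysis of cyclic orders \cite[Lemma 5.9 and Proposition 5.10]{HMZ}.

\end{document}
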